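\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\title{Cylinders and systoles in Teichm\"uller discs over the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Que}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\disc}{\Delta}
\newcommand{\sys}{\mathsf{sys}}
\newcommand{\cyl}{\mathsf{cyl}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}

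\begin{document}

\begin{abstract}
We study the cylinder curves of Teichm\"uller discs which arise from quadratic differentials on the sphere. For hyperelliptic surfaces of genus $g$, and for a larger class of branched covers, we prove that the cylinder set and the systole set agree up to Hausdorff distance $O(\log g)$ in the curve graph. The general bound of Tang and Webb is exponential in $g$. For the same surfaces, we lower the doubly exponential bound in Vorobets' wide cylinder theorem to the exponential of a polynomial. Both proofs apply the maximum principle to the holomorphic motion of the singularities.
\end{abstract}

\maketitle

\section{Overview}

Masur proved that every half-translation surface contains a flat cylinder \cite{Mas86}. Following an argument of Smillie \cite{Smi00}, Vorobets made this effective: a unit-area translation surface whose cone angles sum to $2\pi m$ has a cylinder of area at least $1/m$ and circumference at most $2^{2^{4m}}$ \cite[Theorem 1.3]{Vor}. The argument shortens saddle connections one at a time, and each step squares the bound.

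This estimate governs the one constant that depends on the genus in Tang and Webb's comparison of the shadows of a Teichm\"uller disc $\disc$ in the curve graph \cite{TW18}. They show that the systole set $\sys(\disc)$ is quasiconvex, and coarsely agrees with several other natural sets, with constants independent of the surface. For the set $\cyl(\disc)$ of cylinder curves, their bound on the Hausdorff distance to $\sys(\disc)$ has order $2^{32g}/\log g$. They ask for the true order of growth, for all discs or for special classes, and whether the distance is bounded \cite[Question 1]{TW18}. See \cite{Ngu17} for a detailed study of cylinder curves in genus two.

Our main result gives a logarithmic bound for discs which come from the sphere. As in \cite{TW18}, a constant is \emph{universal} if it does not depend on the surface. We write $U\subseteq_r V$ if $U$ lies in the closed $r$--neighbourhood of $V$, and $U\approx_r V$ if this holds in both directions.

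\begin{Thm}\label{main}
There is a universal constant $\sC$ with the following property. Let $\pi$ be a holomorphic map of degree $d$ from a closed Riemann surface of genus $g\geq2$ to the sphere, and let $q\neq0$ be a meromorphic quadratic differential such that $\pi^*q$ is holomorphic. Then the Teichm\"uller disc $\tilde\disc$ generated by $\pi^*q$ satisfies
\[\sys(\tilde\disc)\approx_{\sC\log(gd)}\cyl(\tilde\disc)\]
in the curve graph. If $q$ has a zero then $d\leq 4g-4$, and so the Hausdorff distance is $O(\log g)$.
\end{Thm}

The square of any holomorphic $1$--form on a hyperelliptic curve is such a pullback, with $d=2$.

\begin{Cor}
For the Teichm\"uller disc of any hyperelliptic translation surface of genus $g$, in any stratum, the cylinder and systole sets agree up to Hausdorff distance $O(\log g)$. \qed
\end{Cor}

On a punctured sphere no hypothesis on the disc is needed. Here we use the set $\sys^\Ext(\disc)$ of extremal length systoles.

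\begin{Thm}\label{sphere}
There is a universal constant $\sC$ such that $\sys^\Ext(\disc)\approx_{\sC\log n}\cyl(\disc)$ for every Teichm\"uller disc $\disc$ of a sphere with $n\geq5$ punctures.
\end{Thm}

One step in the proof is a new wide cylinder theorem.

\begin{Thm}\label{wide}
There is a universal constant $\sC$ such that every unit-area half-translation sphere with $p$ poles contains a cylinder of width at least $\exp(-\sC p^2\log^2p)$. Every unit-area surface in a disc $\tilde\disc$ as in Theorem \ref{main} contains a cylinder of width at least $d^{-1/2}\exp(-\sC g^2\log^2g)$.
\end{Thm}

These results do not settle the question of Tang and Webb. We do not treat arbitrary discs on closed surfaces, and we do not know whether the logarithm is needed for the discs that we treat.

We now describe the method, which involves no induction on saddle connections. Send two points $x,y$ of a flat sphere to $0$ and $\infty$ by a conformal co-ordinate $z$, and call $\log|z|$ the \emph{level} of a point. Levels vary harmonically over the Teichm\"uller disc. On the other hand, the leading coefficients of the unit-area differential at $x$ and $y$ define a function $M$ whose Laplacian is a positive constant, and $M$ is a lower bound for the spread of the levels of the poles. The maximum principle therefore lets us pull the poles apart.

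This is used twice. First, a gap between consecutive levels can only change slowly unless it contains a cylinder. Subtracting a convex function of each gap from $M$ gives a function which is bounded above, and which has Laplacian at least $3$ until a cylinder appears. This proves Theorem \ref{wide}. Second, we show that $M$ can be multiplied by a definite factor while moving only a bounded distance in the curve graph. After $O(\log n)$ such moves there is an annulus so long that its core stays short all the way to the nearest cylinder.

Several ingredients have antecedents. Laplacians of functions on Teichm\"uller discs are central in the work of Forni \cite{For02} and of Eskin, Kontsevich and Zorich \cite{EKZ14}. The function $M$ is an elementary relative of the determinants and tau functions used in \cite{EKZ14,KZ13}. In genus zero, the formula of \cite{EKZ14} determines the area-weighted count of cylinders on average; see also \cite{AEZ16}. That count does not bound the position of the first cylinder on a given surface. Lemma \ref{annulus} is an explicit form of Minsky's distinction between flat and expanding annuli \cite{Min92}.

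\subsection*{Organisation}

Section \ref{secbackground} collects background. In Section \ref{seclevels} we introduce levels and the function $M$, and estimate their derivatives. Section \ref{secwide} proves Theorem \ref{wide} for spheres, and Section \ref{sechausdist} proves Theorem \ref{sphere}. We pass to branched covers in Section \ref{seccovers}.

\subsection*{Convention for constants}

The letter $\sC$ denotes a positive universal constant which may change from line to line. The following are fixed once introduced:
\begin{itemize}
\item $\sD$ -- bound on the overtaking of levels (Corollary \ref{overtake}),
\item $\sG$ -- constant in the gradient bound (Corollary \ref{slow}),
\item $\sR_p$ -- bound on the distance to a long cylinder (Corollary \ref{radius}).
\end{itemize}

\section{Background}\label{secbackground}

\subsection{Curve graphs and extremal length}

Let $F$ be a closed surface of genus at least two, or a sphere with at least five punctures. The vertices of the \emph{curve graph} $\C(F)$ are the isotopy classes of essential, non-peripheral simple closed curves, and edges record disjointness. The standard surgery argument \cite[Lemma 2.1]{Hem01} bounds distance by intersection number:
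\begin{equation}\label{hempel}
d_F(\alpha,\beta)\leq \sC\log\bigl(2+i(\alpha,\beta)\bigr).
\end{equation}

We need the following facts about extremal length on a Riemann surface $X$ of finite type. The core of an embedded annulus of modulus $\mu$ has extremal length at most $1/\mu$; the annulus $a<\log|z|<b$ has modulus $(b-a)/2\pi$. The length of $\alpha$ in any conformal metric of unit area is at most $\Ext_X(\alpha)^{1/2}$. Moving a Teichm\"uller distance $t$ changes extremal length by a factor of at most $e^{2t}$. Finally, we have Minsky's inequality \cite[Lemma 5.1]{Min93}
\begin{equation}\label{minsky}
i(\alpha,\beta)^2\leq\Ext_X(\alpha)\,\Ext_X(\beta).
\end{equation}

For a Teichm\"uller disc $\disc$, the sets $\sys(\disc)$ and $\sys^\Ext(\disc)$ consist of the curves which minimise flat length, respectively extremal length, at some point of $\disc$. The set $\cyl(\disc)$ consists of the curves represented by closed geodesics avoiding all singularities and punctures.

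\begin{Lem}[{\cite[Sections 4 and 5.3]{TW18}}]\label{tw}
On a closed unit-area half-translation surface of genus at least two, the curves of flat length at most $L\geq1$ form a set of diameter at most $4\log_2L+34$ in the curve graph. For the associated Teichm\"uller disc, $\cyl(\disc)\subseteq_1\sys(\disc)$. \qed
\end{Lem}

\subsection{Flat spheres}

Let $q$ be a meromorphic quadratic differential of unit area on a Riemann sphere $S$. Its poles are simple; let $p\geq4$ be their number. Write $Z$ for the set of zeros and poles, and $d_s$ for the order of $q$ at a point $s$. Points outside $Z$ are \emph{regular}. The cone angle at $s$ is $(d_s+2)\pi$. Since $\sum d_s=-4$, we have
\begin{equation}\label{count}
|Z|\leq\sum_{s\in Z}|d_s|=2p-4 \qquad\text{and}\qquad \sum_{s\in Z}(d_s+2)\pi\leq4\pi p.
\end{equation}

A \emph{cylinder} is an embedded open annulus isometric to $(\R/l\Z)\times(0,h)$; it need not be maximal. It has \emph{circumference} $l$, \emph{width} $h$ and modulus $h/l$. Call it \emph{long} if its modulus is at least $2$. Every closed geodesic avoiding $Z$ lies in a maximal cylinder, and each side of this cylinder has a point of $Z$ on its boundary. Only finitely many maximal cylinders have circumference below a given bound. By the Gauss--Bonnet Theorem, the orders of $q$ on either side of a cylinder sum to $-2$, so there are at least two poles on each side.

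\subsection{Teichm\"uller discs}\label{secdisc}

Let $\disc$ be the Teichm\"uller disc of $q$, with its metric $d_\disc$ of curvature $-4$. We regard each $X\in\disc$ as a flat structure on the \emph{same} topological sphere $S$, obtained by composing the charts of $q$ with an element of $SL(2,\R)$. The associated unit-area differential $q_X$ is defined up to a factor of modulus one. Areas, cylinders and the orders $d_s$ do not depend on $X$. Moving a distance $t$ changes circumferences and widths by a factor of at most $e^t$.

Given a base point $X_0\in\disc$ with flat charts $w$, the charts $w+\lambda\bar w$, for $|\lambda|<1$, parameterise $\disc$. They define a differential $q_\lambda$ of area $1-|\lambda|^2$. In this parameter the metric is $|d\lambda|/(1-|\lambda|^2)$, and $\cosh^2d_\disc(X_0,\cdot)=1/(1-|\lambda|^2)$. Writing $\nabla$ and $\Lap$ for the gradient and Laplacian on $\disc$, we have
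\begin{equation}\label{laplace}
\Lap\bigl(-\log(1-|\lambda|^2)\bigr)=4,\qquad\text{that is,}\qquad \Lap\log\cosh d_\disc(X_0,\cdot)=2.
\end{equation}

\begin{Thm}[{\cite{AB60}, \cite[Chapter V]{Ahl06}}]\label{ab}
Let $\mu$ be a measurable function on $\CC$ with $|\mu|\leq1$. For $|\lambda|<1$, let $f_\lambda$ be the quasiconformal map with Beltrami coefficient $\lambda\mu$ fixing $0$, $1$ and $\infty$. Then $f_\lambda(\zeta)$ is jointly continuous, is holomorphic in $\lambda$, and satisfies
\[\frac{d}{d\lambda}\Big|_{\lambda=0}f_\lambda(\zeta)=-\frac1\pi\int_\CC\mu(z)\,\frac{\zeta(\zeta-1)}{z(z-1)(z-\zeta)}\,|dz|^2.\]
\end{Thm}

\section{Levels}\label{seclevels}

\subsection{The function $M$}

Fix distinct points $x,y\in S$, each of which is a pole or a regular point, and an auxiliary third point. For $X\in\disc$, let $z_X$ be the conformal co-ordinate sending these three points to $0$, $\infty$ and $1$. The \emph{level} of $s\in S-\{x,y\}$ is
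\[u_s(X)=\log|z_X(s)|.\]
Let $u^-(X)$ and $u^+(X)$ be the least and greatest levels of the poles other than $x$ and $y$.

Write $q_X=(a+O(z))z^{d_x}dz^2$ near $x$, where $z=z_X$, and let $b$ be the corresponding coefficient at $y$ in the co-ordinate $1/z$. Define
\[A=\frac{\log|a|}{d_x+2},\qquad B=\frac{\log|b|}{d_y+2},\qquad M=A+B.\]
Neither $M$ nor any difference of levels depends on the auxiliary point.

\begin{Lem}\label{harmonic}
Each $u_s$ is harmonic on $\disc$, while $\Lap A=4/(d_x+2)$ and $\Lap B=4/(d_y+2)$. In particular, $\Lap M=4$ if $x$ and $y$ are regular, and $\Lap M=8$ if they are poles.
\end{Lem}

\proof
Use the parameter $\lambda$ based at $X_0$, and write $q_{X_0}=Q(z)dz^2$. The map $z_X\circ z_{X_0}^{-1}$ is the map $f_\lambda$ of Theorem \ref{ab} for $\mu=\bar Q/|Q|$. So the position $z_s(\lambda)=z_X(s)$ is a holomorphic function without zeros, and $u_s$ is harmonic.

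We may write
\[q_\lambda=c(\lambda)\,z^{d_x}\prod_{s\in Z-\{x,y\}}(z-z_s(\lambda))^{d_s}\,dz^2.\]
Take a short straight segment avoiding $Z\cup\{x,y\}$, with holonomy $v\neq0$ on $X_0$. The integral of $\sqrt{q_\lambda/c(\lambda)}$ along it is locally a holomorphic function of $\lambda$, since the integrand and the endpoints are. The square of this integral equals $(v+\lambda\bar v)^2/c(\lambda)$. Thus $c$ is holomorphic without zeros, and so are the leading coefficients of $q_\lambda$ at $x$ and $y$. As $q_X=q_\lambda/(1-|\lambda|^2)$, the result follows from \eqref{laplace}.
\endproof

\begin{Lem}\label{area}
We have $A\leq-u^-$ and $B\leq u^+$ on $\disc$. Hence $M\leq u^+-u^-$.
\end{Lem}

\proof
Write $q_X=Q(z)dz^2$. The function $z^{-d_x}Q(z)$ is holomorphic on the disc $\log|z|<u^-$, so the mean of $|Q|$ over a circle $|z|=r$ in this disc is at least $|a|r^{d_x}$. Integrating over the disc gives
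\[1\geq\frac{2\pi}{d_x+2}\,e^{(d_x+2)(A+u^-)}.\]
Since $d_x\in\{-1,0\}$, this forces $A+u^-\leq0$. The same argument applies at $y$.
\endproof

\subsection{The speed of levels}

For $q_X=Q(z)dz^2$ and $u\in\R$, set
\[m(u)=\frac1\pi\left|\int_0^{2\pi}\frac{z^2Q(z)}{|z^2Q(z)|}\,d\theta\right|\leq2,\qquad\text{where } z=e^{u+i\theta}.\]

\begin{Lem}\label{speed}
If $u_s\leq u_t$ at $X$, then at $X$ we have
\[|\nabla(u_t-u_s)|\leq\sC+\int_{u_s}^{u_t}m(u)\,du.\]
\end{Lem}

\proof
Base the parameter $\lambda$ at $X$, and put $\zeta=z_X(s)$ and $\zeta'=z_X(t)$. By Theorem \ref{ab} and partial fractions,
\[\frac{d}{d\lambda}\Big|_{\lambda=0}\log\frac{f_\lambda(\zeta')}{f_\lambda(\zeta)}
=\frac1\pi\int_\R\int_0^{2\pi}\frac{\overline{z^2Q(z)}}{|z^2Q(z)|}\left(\frac z{z-\zeta}-\frac z{z-\zeta'}\right)d\theta\,du.\]
The absolute value of the left side is $|\nabla(u_t-u_s)|$. The function $z/(z-\zeta)$ differs from the indicator function of $\{|z|>|\zeta|\}$ by a function which is integrable with respect to $d\theta\,du$. By scaling, the $L^1$--norm of this difference is independent of $\zeta$. So, up to a universal error, we may replace the bracket by the indicator function of $\{|\zeta|<|z|\leq|\zeta'|\}$.
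\endproof

\begin{Cor}\label{overtake}
There is a universal constant $\sD\geq1$ such that if $u_s\leq u_t$ at $X$, and $d_\disc(X,X')\leq1$, then $u_s\leq u_t+\sD$ at $X'$.
\end{Cor}

\proof
Along the geodesic from $X$ to $X'$, the function $f=u_s-u_t$ satisfies $|f'|\leq\sC+2|f|$. If $f(X')>0$, apply Gronwall's inequality starting from the last zero of $f$.
\endproof

In the absence of long cylinders there is much cancellation in $m$.

\begin{Lem}\label{annulus}
Suppose no long cylinder on $X$ separates $x$ from $y$. If $I$ is a bounded open interval containing no level of a point of $Z$, then $\int_Im(u)\,du\leq\sC\log p$.
\end{Lem}

\proof
On the annulus $\log|z|\in I$ we have $z^2Q(z)=cz^ke^{h(z)}$ for some $c\neq0$ and $k\in\Z$, where
\[h(z)=\sum_{u_s\leq\inf I}d_s\log\Bigl(1-\frac{z_X(s)}{z}\Bigr)+\sum_{u_s\geq\sup I}d_s\log\Bigl(1-\frac{z}{z_X(s)}\Bigr)\]
and the sums run over $Z-\{x,y\}$. If $\log|z|$ is at distance $r\geq1$ from $\partial I$, then $|h(z)|\leq4pe^{-r}$ by \eqref{count}.

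Suppose $k\neq0$. Then $e^{ik\theta}$ has mean zero, so $m\leq8pe^{-r}$ at distance $r\geq1$ from $\partial I$. Together with $m\leq2$, this gives the required bound.

Suppose $k=0$. It suffices to show that $|I|\leq2\log(10^4p)+20$. If not, then $|h|\leq4\cdot10^{-4}$ over the middle subinterval $J\subset I$ of length $20$. Work on the strip $\operatorname{Re}\xi\in J$, where $z=e^\xi$ and $q_X=ce^hd\xi^2$. The mean $\kappa$ of $e^{h/2}$ over a circle $|z|=e^u$ does not depend on $u$, and $|e^{h/2}/\kappa-1|\leq1/100$. Let $w$ be the primitive of $e^{h/2}/\kappa$ on the strip which fixes the midpoint of $J$. Then
\[w(\xi+2\pi i)=w(\xi)+2\pi i,\qquad |w(\xi)-\xi|<1,\qquad q_X=c\kappa^2dw^2.\]
The map $w$ is injective, since $\operatorname{Re}w'>0$ and the strip is convex. By Rouch\'e's Theorem, its image contains the middle strip of width $16$. This gives a cylinder of modulus $16/2\pi>2$ separating $x$ from $y$, a contradiction.
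\endproof

Combining Lemmas \ref{speed} and \ref{annulus}, and cutting an arbitrary interval at the levels of $Z$, we obtain the following.

\begin{Cor}\label{slow}
There is a universal constant $\sG$ for which the following holds. Suppose no long cylinder on $X$ separates $x$ from $y$, and let $s,t\in S-\{x,y\}$. Then at $X$ we have
\begin{itemize}
\item $|\nabla(u_t-u_s)|\leq\sG\log p$ if no point of $Z$ has level strictly between $u_s$ and $u_t$,
\item $|\nabla(u_t-u_s)|\leq2\sG p\log p$ in general. \qed
\end{itemize}
\end{Cor}

\section{Wide cylinders}\label{secwide}

We first find a cylinder which passes between two given points.

\begin{Prop}\label{separate}
Suppose $x$ and $y$ are the centres of disjoint embedded open Euclidean discs of radius $\delta$ on $X_0\in\disc$. Then there is some $X\in\disc$ with
\[d_\disc(X_0,X)\leq\sC p^2\log^2p+2\log(1/\delta)\]
on which a long cylinder separates $x$ from $y$.
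\end{Prop}

\proof
Set $\sK=2p(\sG\log p)^2$ and $\psi(t)=\sqrt{\sK^2+t^2}-\sK$. This function is smooth, even and convex, and satisfies
\[\psi(0)=0,\qquad |t|-\sK\leq\psi(t)\leq|t|,\qquad \psi''\leq1/\sK.\]
For each ordering $\sigma=(s_1,\ldots,s_N)$ of $Z$, define a smooth function
\[L_\sigma=M-\sum_{j=1}^{N-1}\psi(u_{s_{j+1}}-u_{s_j})\]
on $\disc$, and let $L=\max_\sigma L_\sigma$.

At any point, the maximum is attained by every ordering along which the levels are non-decreasing. Indeed, let $v_1\leq\ldots\leq v_N$ be the levels of $Z$ at that point. In an arbitrary ordering, each interval $[v_j,v_{j+1}]$ is covered by some step. Since $\psi$ is superadditive on $[0,\infty)$, the sum in $L_\sigma$ is at least $\sum_j\psi(v_{j+1}-v_j)$.

It follows from Lemma \ref{area} that
\begin{equation}\label{upper}
L\leq M-(v_N-v_1)+N\sK\leq2p\sK
\end{equation}
everywhere on $\disc$. For a lower bound at $X_0$, note that $z_{X_0}$ maps the given disc about $x$ univalently into $\CC$, with derivative of modulus $e^{-A}$ at the centre. The disc misses $Z$, so $v_1\geq\log(\delta/4)-A$ by the Koebe Quarter Theorem. Likewise $v_N\leq B-\log(\delta/4)$. Therefore
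\begin{equation}\label{lower}
L(X_0)\geq M-(v_N-v_1)\geq2\log(\delta/4).
\end{equation}

Now suppose that no point of the closed ball of radius $R$ about $X_0$ has a long cylinder separating $x$ from $y$. Let $X$ maximise $L-\log\cosh d_\disc(X_0,\cdot)$ on this ball, and let $\sigma$ be an ordering with non-decreasing levels at $X$. Since $L_\sigma\leq L$ with equality at $X$, the function $L_\sigma-\log\cosh d_\disc(X_0,\cdot)$ is also maximised at $X$. By Lemma \ref{harmonic} and Corollary \ref{slow}, at $X$ we have
\[\Lap L_\sigma=4-\sum_j\psi''(u_{s_{j+1}}-u_{s_j})\,|\nabla(u_{s_{j+1}}-u_{s_j})|^2\geq4-\frac{2p(\sG\log p)^2}{\sK}=3.\]
Comparing with \eqref{laplace}, we see that $X$ cannot be an interior point of the ball. Hence
\[L(X)\geq L(X_0)+\log\cosh R\geq L(X_0)+R-1.\]
By \eqref{upper} and \eqref{lower}, we conclude that $R\leq2p\sK+2\log(4/\delta)+1$.
\endproof

\begin{Cor}\label{radius}
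There is a constant $\sR_p\leq\sC p^2\log^2p$ such that every $X_0\in\disc$ is within distance $\sR_p$ of a point with a long cylinder. Moreover, $X_0$ contains a cylinder of width at least $\exp(-\sC p^2\log^2p)$.
\end{Cor}

\proof
Let $r=1/(3\sqrt p)$. By \eqref{count}, the $r$--neighbourhood of $Z$ on $X_0$ has area at most $2\pi pr^2<1$. So some point is at distance more than $r$ from $Z$, and the exponential map $E$ at this point is a local isometry on the Euclidean disc $U$ of radius $r$.

Suppose $E(v)=E(v')$ for distinct points with $|v|,|v'|<r/10$. Then $E=E\circ T$ near $v$, for a half-translation $T$ sending $v$ to $v'$. This identity extends over the convex set $U\cap T^{-1}U$. If $T$ were a rotation, $E$ would fail to be locally injective at $(v+v')/2$. So $T$ is a translation, and the segment $[v,v']$ maps to a closed geodesic of length at most $r/5$ whose distance from $Z$ is at least $r/2$. Its maximal cylinder is long and has width at least $r$, which proves both claims in this case.

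Otherwise $X_0$ contains an embedded Euclidean disc of radius $2\delta$, where $\delta=r/20$. Let $x$ and $y$ be the points at distance $\delta$ from its centre along a diameter. Proposition \ref{separate} gives a point $X$, within some distance $\sR_p\leq\sC p^2\log^2p$ of $X_0$, with a long cylinder separating $x$ from $y$. A closed geodesic in this cylinder crosses the segment $[x,y]$ and leaves the disc, so its length on $X_0$ is at least $\delta$. The circumference on $X$, and hence the width on $X$, is then at least $e^{-\sR_p}\delta$. The width on $X_0$ is at least $e^{-2\sR_p}\delta$.
\endproof

This proves the first statement of Theorem \ref{wide}.

\section{Bounding Hausdorff distance}\label{sechausdist}

Throughout this section, $\Sigma\subset S$ is a set of $n$ points containing all the poles. Isotopies and extremal lengths are taken in $S-\Sigma$. Call a simple closed curve in $S-\Sigma$ \emph{admissible} if it has at least two poles on each side. Let $\A$ be the graph whose vertices are the isotopy classes of admissible curves, with edges recording disjointness, and write $d_\A$ for its path metric. Closed geodesics avoiding $Z\cup\Sigma$ are admissible. We work in $\A$ because its paths lift to branched covers.

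\begin{Prop}\label{path}
For every $X_0\in\disc$ there are admissible curves $\alpha$ and $\gamma$ such that $\gamma$ is a closed geodesic avoiding $Z$, and
\[\Ext_{X_0}(\alpha)\leq n^\sC,\qquad d_\A(\alpha,\gamma)\leq\sC\log n.\]
\end{Prop}

\subsection{Choosing two poles}

\begin{Lem}\label{poles}
For every $X_0\in\disc$ there are poles $x$ and $y$ for which $M(X_0)\geq-2\log p-\sC$.
\end{Lem}

\proof
Choose a co-ordinate in which $\infty$ is a regular point. Then
\[q_{X_0}=\sum_{j=1}^p\frac{r_j}{z-z_j}\,dz^2,\qquad\text{where}\quad\sum_jr_j=\sum_jr_jz_j=0.\]
Passing to the co-ordinate $(z-z_i)/(z-z_j)$ shows that the pair $z_i,z_j$ has $e^M=|r_ir_j||z_i-z_j|^2$. After relabelling and an affine change of co-ordinate, we may assume that $z_1=0$ and $\max_j|r_j|=|r_1|=1$. It then suffices to bound $\eta=\max_j|r_j||z_j|^2$ from below.

For any $t>0$, the region $|z|\leq t$ has flat area at most $2\pi pt$. The two linear relations give
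\[q_{X_0}=\sum_j\frac{r_jz_j^2}{z^2(z-z_j)}\,dz^2.\]
The integral of $|z|^{-2}|z-\zeta|^{-1}$ over $|z|\geq t$ is at most $\sC/t$ for every $\zeta\in\CC$, so this region has flat area at most $\sC p\eta/t$. Taking $t=\sqrt\eta$ yields $1\leq\sC p\sqrt\eta$.
\endproof

\subsection{Pulling the poles apart}

From now on $x$ and $y$ are poles. A \emph{level circle} at $X$ is a curve $\log|z_X|=u$ which avoids $\Sigma$ and has $u^-(X)<u<u^+(X)$. Level circles are admissible, and any two at the same point of $\disc$ are disjoint or equal.

The next lemma is the source of the logarithm. We freeze one level circle as a subset of $S$, and move in $\disc$ for as long as it stays below the highest pole.

\begin{Lem}\label{stage}
Let $\epsilon=1/(2\sD)$ and $W>0$. Suppose $M(X)\geq\sD+2$. Then there is some $X'\in\disc$ such that the level circles at $X$ and $X'$ are within distance $3$ in $\A$, and
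\[M(X')\geq(1+\epsilon)M(X)\qquad\text{or}\qquad u^+(X')-u^-(X')\geq W.\]
\end{Lem}

\proof
By Lemma \ref{area}, there is a level circle $\beta$ at $X$ of level less than $u^-(X)+1$. Let $\Omega\subset S$ be the closed disc bounded by $\beta$ which contains $x$. Keeping the set $\Omega$ fixed, define functions on $\disc$ by
\[\rho=\max_{s\in\Omega-\{x\}}u_s,\qquad L=M+\epsilon(B-\rho).\]
As $\Omega$ contains a pole other than $x$, we have $\rho\geq u^-$ everywhere. Lemma \ref{area} now gives
\begin{equation}\label{Lbounds}
L(X)\geq(1+\epsilon)M(X)-\epsilon,\qquad\text{and}\qquad L\leq(1+\epsilon)(u^+-u^-)\quad\text{on }\disc.
\end{equation}

We claim that every $Y\in\disc$ is at distance $1$ from a point $Y'$ with $L(Y')\geq L(Y)+1$. Choose $s\in\Omega$ with $u_s(Y)=\rho(Y)$, and let $H=M+\epsilon(B-u_s)$. By Lemma \ref{harmonic} we have $\Lap H\geq8$, so $H-4\log\cosh d_\disc(Y,\cdot)$ is subharmonic. Therefore some $Y'$ at distance $1$ from $Y$ has
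\[H(Y')\geq H(Y)+4\log\cosh1\geq L(Y)+\tfrac32.\]
Corollary \ref{overtake} gives $\rho(Y')\leq u_s(Y')+\sD$. Thus $L(Y')\geq H(Y')-\frac12$, proving the claim.

Use the claim to build a sequence $X=Y_0,Y_1,\ldots$ with unit steps, along which $L$ increases by at least $1$ at each step. Call a point \emph{safe} if $u^+>\rho+\sD$ there. The point $Y_0$ is safe, since $u^+-\rho\geq M-1$ at $X$. Let $X'=Y_k$, where $k\geq1$ is the first index such that $Y_k$ is unsafe or has $u^+-u^-\geq W$. This index exists by \eqref{Lbounds}.

The point $Y_{k-1}$ is safe. Let $t$ be a pole with $u_t=u^+$ at $Y_{k-1}$. If $u_t\leq u_s$ at $X'$ for some $s\in\Omega$, then Corollary \ref{overtake} would give $u_t\leq u_s+\sD\leq\rho+\sD$ at $Y_{k-1}$, which is false. So $u^-\leq\rho<u^+$ at $X'$, and some level circle at $X'$ is disjoint from $\beta$. This gives the distance bound.

Finally, if $X'$ is unsafe then $B-\rho\leq u^+-\rho\leq\sD$ at $X'$. By \eqref{Lbounds},
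\[M(X')\geq L(X')-\tfrac12\geq L(X)+\tfrac12\geq(1+\epsilon)M(X).\qedhere\]
\endproof

\subsection{Reaching a cylinder}

\begin{proof}[Proof of Proposition \ref{path}]
Choose $x$ and $y$ by Lemma \ref{poles}. The function $M-4\log\cosh d_\disc(X_0,\cdot)$ is harmonic, so there is a point $X_1$ within distance $\sC\log n$ of $X_0$ with $M(X_1)\geq\sD+2$. The levels of $\Sigma$ cut $[u^-,u^+]$ into fewer than $n$ intervals, and at $X_1$ one of these has length at least $1/n$. Let $\alpha$ be a level circle in this interval. Then $\Ext_{X_1}(\alpha)\leq2\pi n$, and so $\Ext_{X_0}(\alpha)\leq n^\sC$.

Set
\[W=n\bigl(4n+2\sG\sR_p\,p\log p\bigr)\leq n^\sC\]
and apply Lemma \ref{stage} repeatedly, starting at $X_1$. Since $M\leq u^+-u^-$, after at most $\sC\log n$ applications we reach a point $X_2$ with $u^+-u^-\geq W$. Its level circles are within distance $\sC\log n$ of $\alpha$ in $\A$. At $X_2$, some subinterval of $[u^-,u^+]$ of length $W/n$ has no level of $\Sigma$ in its interior. Let $\beta$ be a level circle in this interval, and let $\Sigma_-$ and $\Sigma_+$ be the sets of points of $\Sigma-\{x,y\}$ below and above it.

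By Corollary \ref{radius}, a geodesic of length at most $\sR_p$ leads from $X_2$ to a point with a long cylinder. Only finitely many maximal cylinders become long on this geodesic, since their circumferences on $X_2$ are bounded. So it has a first point $X_3$ with a long cylinder. Corollary \ref{slow} applies at every point before $X_3$, and hence
\[\min_{t\in\Sigma_+}u_t-\max_{s\in\Sigma_-}u_s\geq\frac Wn-2\sG\sR_p\,p\log p=4n\]
along the whole segment from $X_2$ to $X_3$. The circles in the middle of this gap form an isotopy of $\beta$ in $S-\Sigma$. Therefore $\Ext_{X_3}(\beta)\leq2\pi/4n$.

The long cylinder on $X_3$ contains fewer than $n$ points of $\Sigma$. It thus has a subcylinder of modulus at least $2/n$ which avoids $\Sigma$. Let $\gamma$ be a closed geodesic in this subcylinder. By \eqref{minsky},
\[i(\beta,\gamma)^2\leq\frac{2\pi}{4n}\cdot\frac n2<1.\]
So $d_\A(\beta,\gamma)\leq1$, which completes the proof.
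\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $\Sigma$ be the set of punctures, so that $\A$ is a subgraph of the curve graph. Let $\beta$ be an extremal length systole on $X_0\in\disc$, and take $\alpha$ and $\gamma$ from Proposition \ref{path}. By \eqref{minsky} we have $i(\alpha,\beta)\leq\Ext_{X_0}(\alpha)\leq n^\sC$. It follows from \eqref{hempel} that $\beta$ is within distance $\sC\log n$ of the cylinder curve $\gamma$.

Conversely, any cylinder curve has extremal length less than $1$ somewhere on $\disc$. By \eqref{minsky}, it is disjoint from the extremal length systoles at such a point.
\end{proof}

\section{Branched covers}\label{seccovers}

Let $\pi:\tilde S\to S$ and $q$ be as in Theorem \ref{main}. The differential $q$ has finite area, which we normalise to be one. Affine deformations commute with pulling back, so the unit-area surfaces in $\tilde\disc$ are given by $d^{-1}\pi^*q_X$ for $X\in\disc$. Let $\Sigma$ consist of the poles of $q$ and the branch values of $\pi$, and let $n=|\Sigma|$.

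\begin{Lem}\label{degree}
We have $d(p-4)\leq4g-4$ and $p\leq n\leq6g$.
\end{Lem}

\proof
At a point of local degree $e$ over $s\in S$, the order of $\pi^*q$ is $e(d_s+2)-2\geq ed_s$. These orders are non-negative and sum to $4g-4$. The zeros of $q$ have total order $p-4$, which gives the first inequality. As $d\geq2$, we get $p\leq2g+2$. Every branch value other than a pole lies under a zero of $\pi^*q$, so $n\leq p+4g-4$.
\endproof

Essential curves in $S-\Sigma$ may have trivial lifts to the closed surface $\tilde S$. The following argument, familiar from Birman--Hilden theory \cite{BH73}, shows that admissible curves do not.

\begin{Lem}\label{lift}
If $\alpha$ is admissible, then every component of $\pi^{-1}(\alpha)$ is essential on $\tilde S$.
\end{Lem}

\proof
Otherwise, an innermost trivial component bounds a disc $U$ which is a branched cover, of some degree $k$, of one side of $\alpha$. Since $\pi^*q$ is holomorphic, every preimage of a pole has local degree at least two. So each pole has at most $k/2$ preimages in $U$. There are at least two poles on this side of $\alpha$, and the Riemann--Hurwitz formula gives $\chi(U)\leq k-2(k/2)=0$. This is a contradiction.
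\endproof

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta$ be a flat systole of $d^{-1}\pi^*q_{X_0}$, and apply Proposition \ref{path} at $X_0$. Choose one component of the preimage of each curve on a shortest path from $\alpha$ to $\gamma$ in $\A$. By Lemmas \ref{degree} and \ref{lift}, this gives a path of length at most $\sC\log g$ in $\C(\tilde S)$, from a curve $\tilde\alpha$ to a cylinder curve.

The curve $\tilde\alpha$ covers $\alpha$ with degree at most $d$, so its flat length is at most $d\,\Ext_{X_0}(\alpha)^{1/2}\leq dn^\sC$. The systole $\beta$ is no longer than $\tilde\alpha$. By Lemma \ref{tw}, they are within distance $\sC\log(gd)$ of each other. Hence $\sys(\tilde\disc)\subseteq_{\sC\log(gd)}\cyl(\tilde\disc)$, and Lemma \ref{tw} gives the reverse inclusion. If $q$ has a zero then $p\geq5$, and so $d\leq4g-4$ by Lemma \ref{degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}]
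It remains to treat covers. By Corollary \ref{radius} and Lemma \ref{degree}, every $X\in\disc$ has a cylinder of width at least $\exp(-\sC g^2\log^2g)$. At the cost of dividing the width by $n$, we may assume that it avoids $\Sigma$. Each component of its preimage is a cylinder of the same width for $\pi^*q_X$. Rescaling to unit area divides this width by $\sqrt d$.
\end{proof}

The logarithm in Theorem \ref{main} counts the applications of Lemma \ref{stage} needed for $M$ to exceed a polynomial in $\sR_p$ and $n$. If $\sR_p$ could be taken to be $O(\log p)$, then cylinders of polynomial circumference would always exist. The length estimates of \cite[Section 4]{TW18} would then give a universal bound for hyperelliptic discs.

\begin{Que}
Does every unit-area half-translation sphere with $p$ poles contain a cylinder whose circumference is bounded by a universal polynomial in $p$?
\end{Que}

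\end{document}
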